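\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ques}{Question}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\p}{\partial}
\newcommand{\K}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Hh}{\mathcal H}

\begin{document}

\title[Unbounded static potentials]{Unbounded static potentials on asymptotically flat ends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 83C99; Secondary 53C25}

\begin{abstract}
Miao and Tam asked when a static potential on an asymptotically flat $3$-dimensional end has no zeros near infinity. We answer this by classifying the exceptions: up to rigid motions of the plane, they are parametrized by germs of real analytic functions of two variables. In every dimension $n\ge3$, we show that an unbounded zero set forces a reflection symmetry and curvature decay $O(|x|^{-n-3})$, and that this rate is optimal. The metric is only assumed to converge uniformly to the Euclidean one. We also find the sharp bound for the number of independent static potentials.
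\end{abstract}

\maketitle

\section{Introduction}

The following notion arises in Corvino's work \cite{Corvino} on deformations of scalar curvature.

\begin{definition}
A {\em static potential} on a connected Riemannian manifold $(M,g)$ is a function $f\not\equiv0$ satisfying
\begin{equation}\label{static}
-(\Delta f)g+\nabla^2f-f\Ric=0 .
\end{equation}
\end{definition}

If $g$ is scalar flat, then $-f^2dt^2+g$ is a vacuum spacetime metric where $f\neq0$. The theory of isolated static systems usually takes $f$ to be positive near infinity, although \eqref{static} imposes no sign. This led Miao and Tam \cite{MT} to the following problem.

\begin{ques}\label{ques}
For which $3$-dimensional asymptotically flat ends can a static potential have zeros arbitrarily far out?
\end{ques}

Their main theorem \cite[Theorem 1.1]{MT} excludes asymptotically Schwarzschild ends of nonzero mass. As they point out, the exclusion of boost Killing fields by Beig and Chru\'sciel \cite{BC97} gives a spacetime approach to ends of nonzero mass. Unbounded potentials have also been excluded under global hypotheses, by means of minimal surfaces \cite{GM,CCE,HMM}. These results leave open what happens on an end of zero mass, or on an end which decays too slowly to have a mass. Some non-flat exceptions do exist: axisymmetric ones are found among the boost-rotation symmetric spacetimes \cite{BoSw,BiSc}.

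We work under a hypothesis which involves no decay rate and no derivatives.

\begin{definition}
A {\em $C^0$-asymptotically flat end} is a set $E=\{x\in\R^n:|x|\ge\rho\}$, $n\ge3$, with a smooth metric $g$ such that $g_{ij}(x)\to\delta_{ij}$ as $|x|\to\infty$.
\end{definition}

We write $r=|x|$, and $\phi=O_l(r^{-\tau})$ if $\p^i\phi=O(r^{-\tau-i})$ for all $i\le l$. Our first result holds in all dimensions.

\begin{thm}\label{thm-decay}
Let $f$ be a static potential on a $C^0$-asymptotically flat end $(E,g)$. After rescaling $f$ and changing coordinates near infinity, one of the following holds.
\begin{enumerate}
\item[(i)] $g=\delta+O_\infty(r^{2-n})$ and $f=1+O_\infty(r^{2-n})$.
\item[(ii)] $g=\delta+O_\infty(r^{-n-1})$ and $f=x_1\big(1+O_\infty(r^{-n-1})\big)$. Moreover, $x_1\mapsto-x_1$ is an isometry which takes $f$ to $-f$.
\end{enumerate}
In particular, if $r^{n+3}|\Rm|$ is unbounded, then $f$ is bounded and has no zeros near infinity. The exponent is optimal: for each $n\ge3$ there is an example of {\rm(ii)} with $\limsup r^{n+3}|\Rm|>0$.
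\end{thm}

In an asymptotically Schwarzschild $3$-manifold of nonzero mass, $|\Rm|$ is comparable to $r^{-3}$. Theorem \ref{thm-decay} replaces this condition by the sole requirement that $|\Rm|$ not be $O(r^{-6})$. The new part of the theorem is the dichotomy and (ii). The expansion (i) is known when $f\to1$ and $g$ decays at some rate \cite{KOM}; see \cite{Reiris} for positive potentials in dimension $3$ without a rate.

Our main result answers Question \ref{ques} completely. Call $(E,g,f)$ {\em exceptional} if it is as in (ii), with $f$ scaled so that $|\nabla f|\to1$. Two such triples are {\em equivalent} if an isometry between neighborhoods of infinity carries one potential to the other. Let $\W$ be the space of germs at $y=\infty$ of the functions
$$w(y)=|y|^{-4}v(1/y),\qquad y\in\C,$$
where $v$ is real valued and real analytic near $0\in\C=\R^2$.

\begin{thm}\label{thm-class}
Let $n=3$.
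\begin{enumerate}
\item[(i)] The zero set of the potential of an exceptional triple is isometric near infinity to $e^{2w}|dy|^2$ for some $w\in\W$.
\item[(ii)] Every $w\in\W$ arises in this way.
\item[(iii)] Two exceptional triples are equivalent if and only if their functions $w$ differ by composition with a rigid motion of the plane (possibly reversing orientation). The end is flat if and only if $w=0$.
\end{enumerate}
\end{thm}

This is a counterpart, for unbounded potentials, of Friedrich's description \cite{Friedrich} of static ends with $f\to1$ by data at infinity. We do not obtain such a parametrization for $n\ge4$.

Miao and Tam also proved that the potential of a non-flat asymptotically flat $3$-manifold is unique up to scale \cite[Theorem 1.2]{MT}. This fails in higher dimensions, where the correct statement is as follows.

\begin{thm}\label{thm-dim}
Let $\K$ be the space of solutions of \eqref{static} on a non-flat $C^0$-asymptotically flat end of dimension $n$. Then $\dim\K\le n-2$, and equality occurs for every $n\ge3$.
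\end{thm}

Theorem \ref{thm-decay} also removes the decay assumptions from the known rigidity results.

\begin{cor}\label{cor-rigid}
Let $(M,g)$ be a complete, connected $3$-manifold without boundary which is the union of a compact set and finitely many $C^0$-asymptotically flat ends, at least one. If it has a static potential, then it is Euclidean space or a spatial Schwarzschild manifold of positive mass.
\end{cor}

The proofs use the Ricci flat metric $G=g+f^2d\theta^2$, for which $f^{-1}(0)$ is an axis of rotation. For Theorem \ref{thm-decay} we adapt arguments developed for Ricci flat ALE manifolds by Bando, Kasue and Nakajima \cite{BKN}; the optimal order in that setting is due to \cite{BKN,CT,KS}. For Theorem \ref{thm-class} we expand $G$ along the axis. Moncrief \cite{Moncrief} (see also \cite{KP}) showed that analytic data on a Killing horizon generate a local vacuum solution. Our task is to decide when that solution fills a whole neighborhood of infinity. After a conformal compactification the Einstein equations are singular at the point at infinity. We use the Bach equation to show that the coefficients of the expansion are nevertheless holomorphic there, and the maximum principle on a bidisc to prove convergence.

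Section 2 contains the local results, including this expansion. Section 3 treats ends of any dimension and proves Theorem \ref{thm-decay}, apart from its optimality for $n=3$. Section 4 proves Theorem \ref{thm-class} and supplies that last case. Theorem \ref{thm-dim} and Corollary \ref{cor-rigid} are proved in Section 5.

\section{Local properties of static metrics}

Let $f$ be a static potential on a connected manifold $(M^n,g)$, $n\ge3$. We recall from \cite{Corvino} and \cite[Lemma 2.1]{MT} that the scalar curvature $R$ is constant and
\begin{equation}\label{hess}
\nabla^2f=fT,\qquad T=\Ric-\tfrac{R}{n-1}g .
\end{equation}
Hence $f$ is determined by $(f,\nabla f)$ at one point. Its zero set $\Sigma$ is a totally geodesic hypersurface, and $|\nabla f|$ is a positive constant on each component of $\Sigma$. For $\theta\in\R/2\pi\mathbb Z$, the warped product formulas give, where $f\ne0$,
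\begin{equation}\label{G}
G=g+f^2d\theta^2,\qquad \Ric_G=\tfrac{R}{n-1}G,\qquad |\Rm_G|^2=|\Rm|^2+4|T|^2 .
\end{equation}
Conversely, let $G$ be a metric on a domain in $\R^2_\xi\times\R^{n-1}$ which is invariant under $O(2)$ acting on $\xi$. Then $G=g+f^2d\theta^2$, where
\begin{equation}\label{slice}
g=G|_{\{\xi_2=0\}},\qquad f=\xi_1|\p_{\xi_2}|_G .
\end{equation}
If $G$ is Ricci flat, then $f$ is a static potential of $g$.

The first lemma is known; see \cite{Chrusciel}.

\begin{lma}\label{lma-lift}
Suppose $|\nabla f|=1$ on $\Sigma$. Let $X$ be obtained from $\{f\ge0\}\times S^1$ by collapsing the circles over $\Sigma$. Then $(X,G)$ is an analytic Einstein manifold. Furthermore, $g$ and $f$ are analytic on $M$, and the geodesic reflection in $\Sigma$ is an isometry near $\Sigma$ which takes $f$ to $-f$.
\end{lma}

\begin{proof}
In Fermi coordinates $(s,y)$ about $\Sigma$ we have $g=ds^2+\gamma+s^2b$ and $f=s+s^3a$, with $a,b$ smooth and $\gamma$ the induced metric. Put $\xi=s(\cos\theta,\sin\theta)$. Then
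$$G=|d\xi|^2+(2a+s^2a^2)(\xi_1d\xi_2-\xi_2d\xi_1)^2+\gamma+s^2b$$
is of class $C^{2,1}$ in $(\xi,y)$. It is Einstein, hence analytic in harmonic coordinates \cite{DK}. The fixed set $\Sigma$ of the circle action is an analytic submanifold. If $y$ is an analytic chart on it, the Fermi coordinates $(\xi,y)$ are analytic. By $O(2)$-invariance, $g-ds^2$ and $f/s$ are analytic functions of $(s^2,y)$ for $s\ge0$. The same argument applied to $-f$ covers $s\le0$. The two power series coincide because $g$ and $f$ are smooth. Away from $\Sigma$, the manifold $M$ is locally a totally geodesic hypersurface of an analytic Einstein manifold.
\end{proof}

The last sentence of the lemma is local, so it holds without the normalization of $|\nabla f|$. We shall use the following form of the compactness theorem of Cheeger and Gromov (see \cite{CGT,Anderson}).

\smallskip
\noindent{\bf (C)} {\em Suppose compact subdomains exhausting a flat manifold are identified with subsets of $(M_j,g_j)$ by maps whose local bi-Lipschitz constants tend to $1$, and that the curvatures of $g_j$ are locally uniformly bounded. After passing to a subsequence and changing the identifications by maps which tend to the identity, $g_j$ converges to the flat metric in $C^1_{loc}$. If the $g_j$ are Einstein, the convergence is in $C^\infty_{loc}$.}

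\begin{lma}\label{lma-limit}
Let $D$ be $\R^n$ or $\R^n\setminus\{0\}$. Let $g_j$ be metrics with static potentials $f_j$ on connected open sets exhausting $D$. Suppose $g_j\to\delta$ locally uniformly and $|\Rm_{g_j}|$ is locally uniformly bounded. Then $\Rm_{g_j}\to0$ locally uniformly. Along a subsequence, suitable multiples of $f_j$ converge locally uniformly to an affine function $\ell\not\equiv0$.
\end{lma}

\begin{proof}
By (C) we may assume $g_j\to\delta$ in $C^1_{loc}$. The bounded tensors $T_j$ then tend weakly to $0$. Normalize $|f_j|+|\nabla f_j|=1$ at a fixed point. By \eqref{hess}, $f_j$ is bounded in $C^{1,1}_{loc}$. A subsequence converges in $C^1_{loc}$ to some $\ell\not\equiv0$ with $\p^2\ell=0$.

Near a point where $\ell\ne0$, the metrics $G_j=g_j+f_j^2d\theta^2$ converge uniformly to the flat metric $\delta+\ell^2d\theta^2$. Near a point where $\ell=0$, we may assume $\ell=x_1$ and rescale $f_j$ by factors tending to $1$ so that $|\nabla f_j|=1$ on its zero set. Then
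\begin{equation}\label{ident}
(f_j\cos\theta,\ f_j\sin\theta,\ x_2,\dots,x_n)
\end{equation}
identifies $(X_j,G_j)$ locally with $\R^{n+1}$, with bi-Lipschitz constants tending to $1$. The same holds for $-f_j$. In either case the $G_j$ are Einstein with bounded curvature, by \eqref{G}. So (C) gives $\Rm_{G_j}\to0$, and therefore $\Rm_{g_j}\to0$. The argument applies to every subsequence.
\end{proof}

In the rest of this section $n=3$. With $z\in\R^2=\C$, we consider
\begin{equation}\label{ansatz}
\begin{gathered}
g=\Omega^{-2}(dt^2+k),\qquad f=t/\Omega,\\
k=\delta+\sum_{j\ge1}k_j(z)t^j,\qquad \Omega=\omega(z)+\sum_{j\ge1}\Omega_j(z)t^j,
\end{gathered}
\end{equation}
where the $k_j$ are symmetric $2\times2$ matrices. The zero set of $f$ has metric $\omega^{-2}|dz|^2$, and
$$G=\Omega^{-2}\bar G,\qquad \bar G=dt^2+t^2d\theta^2+k .$$
This is the Graham--Lee normal form \cite{GL} of the asymptotically hyperbolic metric $f^{-2}g$ (compare \cite{CM}). The next proposition is a version of Moncrief's theorem in this gauge. We write $\Delta_0$ for the Euclidean Laplacian and ${}^\circ$ for the trace free part.

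\begin{prop}\label{prop-local}
Let $\omega$ be holomorphic and nonzero near a point $z_0$ of the complexified plane $\C^2$. Then $\Ric_G=0$ has a unique formal solution of the form \eqref{ansatz}. It is even in $t$ and converges near $(0,z_0)$. Its coefficients are universal real polynomials in $\omega^{-1}$, $\omega$ and the derivatives of $\omega$, and
\begin{equation}\label{k2}
k_2^\circ=\omega^{-1}(\p^2\omega)^\circ,\qquad \tr k_2=3\Delta_0\log\omega,\qquad \Omega_2=\tfrac14\Delta_0\omega .
\end{equation}
\end{prop}

\begin{proof}
A prime denotes $\p_t$. Let $A=\frac12k^{-1}k'$, $H=\tr A$ and $b=\Omega'/\Omega$. Let $D$, $\Delta_k$, $K_k$ be the connection, Laplacian and Gauss curvature of $k$. Put
$$\lambda=b'+(H+t^{-1})b-2b^2+\Omega^{-1}\Delta_k\Omega-3\Omega^{-2}|D\Omega|_k^2 .$$
The formula for the Ricci tensor under a conformal change gives
\begin{equation}\label{ricci}
\begin{split}
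t^{-2}(\Ric_G)_{\theta\theta}&=t^{-1}(2b-H)+\lambda,\\
(\Ric_G)_{tt}&=-H'-\tr A^2+2\Omega''/\Omega+\lambda,\\
k^{-1}\big((\Ric_G)_{ac}\big)&=-A'+(2b-H-t^{-1})A+2\Omega^{-1}k^{-1}D^2\Omega+(K_k+\lambda)I .
\end{split}
\end{equation}
The first and third expressions vanish if and only if
\begin{equation}\label{fuchs}
\begin{split}
tb'+3b-H&=t\big[2b^2-Hb-\Omega^{-1}\Delta_k\Omega+3\Omega^{-2}|D\Omega|_k^2\big],\\
tA'+A+(2b-H)I&=t\big[(2b-H)A+K_kI+2\Omega^{-1}k^{-1}D^2\Omega\big].
\end{split}
\end{equation}
The left side is $(t\p_t+\Lambda)(b,A)$ for a constant linear map $\Lambda$. This map is the identity on trace free $A$, and it acts on $(b,H)$ by the matrix with rows $(3,-1)$ and $(4,-1)$. So $1$ is its only eigenvalue. It follows that $b=A=0$ at $t=0$, and that the coefficient of $t^{j-1}$ in \eqref{fuchs} determines $(k_j,\Omega_j)$ polynomially from $\omega^{-1}$ and the earlier coefficients and their derivatives. Here $k_j$ is symmetric, since $k$ times the second equation is symmetric and $\Lambda$ preserves symmetric matrices. Evenness follows from uniqueness. The coefficient of $t$ gives \eqref{k2}.

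To prove convergence we use majorants, as usual for Fuchsian systems. Let $Y$ list the entries of $k-\delta$ and $\Omega-\omega$, their first $z$-derivatives, and $b,A$. Together with $k'=2kA$, $\Omega'=b\Omega$ and the $z$-derivatives of these two equations, \eqref{fuchs} takes the form
$$tY'+\tilde\Lambda Y=tF(z,Y,\p_zY),\qquad Y|_{t=0}=0,$$
with $F$ holomorphic and $\tilde\Lambda=0\oplus\Lambda$. The entries of $(j+\tilde\Lambda)^{-1}$ are at most $C/j$ for $j\ge1$. Let $\tilde F$ be a common majorant of the components of $F$. By induction on $j$, each component of $Y$ is majorized by the solution of $\tilde Y'=C'\tilde F(z,\tilde Y,\p_z\tilde Y)$, $\tilde Y|_{t=0}=0$, where all components have the same right side and $C'$ is large. This solution converges by the Cauchy--Kovalevskaya theorem.

It remains to check the other components. We now have $\Ric_G=\alpha\,dt^2+2\,dt\,\beta_a\,dz^a$, where $\alpha,\beta$ are analytic up to $t=0$ because $b$ and $H$ vanish there. Since $\sqrt{\det G}=t\,\Omega^{-4}\sqrt{\det k}$, the contracted Bianchi identity reads
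$$t\alpha'+2\alpha=tL_1,\qquad t\beta'+\beta=tL_2 .$$
Here $L_1,L_2$ are linear in $\alpha,\beta,\p_z\alpha,\p_z\beta$, with analytic coefficients. All Taylor coefficients of $\alpha,\beta$ in $t$ therefore vanish, by induction.
\end{proof}

The coefficients above contain high powers of $\omega^{-1}$. The following proposition is the key step of the classification.

\begin{prop}\label{prop-extend}
Let $v$ be real analytic near $0$, and let $\omega=|z|^2e^{-|z|^4v}$. Then the functions $k,\Omega$ of Proposition \ref{prop-local}, defined along $z\ne0$, extend analytically to a neighborhood of $(t,z)=(0,0)$.
\end{prop}

\begin{proof}
Regard $z,\bar z$ as independent complex variables $z,\zeta$. Choose a closed bidisc $\mathbb D=\{|z|,|\zeta|\le\epsilon\}$ near which $\phi=-z^2\zeta^2v$ is holomorphic. All $k_j,\Omega_j$ are holomorphic on $\mathbb D\setminus\{z\zeta=0\}$. We first show that they are holomorphic on $\mathbb D$.

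We have $\Delta_0\log\omega=\Delta_0\phi$ and
\begin{equation}\label{wzz}
\omega_{zz}/\omega=2\phi_z/z+\phi_{zz}+\phi_z^2,
\end{equation}
and similarly for $\zeta$. By \eqref{k2}, the claim holds for $j=2$.

Near real points with $z\ne0$, the metric $\bar G$ is analytic in $\xi=t(\cos\theta,\sin\theta)$ and $z$, since $k$ is even. It is conformal to a Ricci flat $4$-dimensional metric. Hence its Bach tensor
\begin{equation}\label{bach}
B=\Delta P-\nabla^2\tr P+\Rm*P,\qquad P=\tfrac12\big(\Ric-\tfrac16R\bar G\big),
\end{equation}
vanishes \cite{Besse}. Here $*$ stands for a bilinear contraction with constant coefficients. For even $j\ge4$, consider the coefficient of $t^{j-4}$ in the components $B_{ac}$ tangent to the $z$-plane. It is a universal polynomial in $k_2,\dots,k_j$ and their $z$-derivatives, because each term of $B$ carries four derivatives. Moreover, $k_j$ enters only when four $\xi$-derivatives fall on $t^j$. Its contribution is thus found by linearizing $B$ at the flat metric in the direction $t^j\kappa$, with $\kappa=k_j$ held constant. Since $\Delta_0t^j=j^2t^{j-2}$, this linearization has
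$$\Ric_{ac}=-\tfrac12j^2t^{j-2}\kappa_{ac},\qquad R=-j^2t^{j-2}\tr\kappa,$$
and therefore
$$B_{ac}=-\tfrac14j^2(j-2)^2t^{j-4}\big(\kappa-\tfrac13(\tr\kappa)\delta\big)_{ac}.$$
The map $\kappa\mapsto\kappa-\frac13(\tr\kappa)\delta$ is invertible on $2\times2$ matrices. So $k_j$ is a polynomial in $k_2,\dots,k_{j-2}$ and their derivatives, with no factor $\omega^{-1}$.

Next, subtracting the first two lines of \eqref{ricci} gives
$$2(\Omega''-\Omega'/t)=\Omega\,(H'-H/t+\tr A^2).$$
This expresses $2j(j-2)\Omega_j$ as a polynomial in $\omega,\Omega_2,\dots,\Omega_{j-2}$ and $k_2,\dots,k_j$. These identities hold at real points, hence also in the complex domain. By induction, all $k_j,\Omega_j$ are holomorphic on $\mathbb D$.

The function $\omega$ has no zeros on the torus $|z|=|\zeta|=\epsilon$. By Proposition \ref{prop-local} and compactness, there is a constant $C$ with $|k_j|,|\Omega_j|\le C^{j+1}$ on this torus for all $j$. By the maximum principle, the same bounds hold on $\mathbb D$. So the series converge on $\{|t|<1/C\}\times\mathbb D$.
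\end{proof}

\section{Static potentials on an asymptotically flat end}

Throughout this section, $f$ is a static potential on a $C^0$-asymptotically flat end $(E,g)$, and $N=n+1$. We begin by producing a decay rate.

\begin{prop}\label{prop-rate}
We have $R=0$. There are $\tau\in(0,1)$ and coordinates near infinity in which
\begin{equation}\label{rate}
g=\delta+O_1(r^{-\tau}),\qquad |\Rm|=O(r^{-2-\tau}).
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: $r^2|\Rm|\to0$.} Suppose that $|x_j|^2|\Rm|(x_j)\to\infty$. Let $q_j$ maximize $d(x)^2|\Rm|(x)$ on the ball where $d(x)=\frac12|x_j|-|x-x_j|\ge0$. Translate $q_j$ to the origin and dilate so that $|\Rm|(q_j)=1$. We obtain metrics with $|\Rm|\le4$ on balls exhausting $\R^n$, and they converge uniformly to $\delta$. This contradicts Lemma \ref{lma-limit}. Hence $r^2|\Rm|$ is bounded. Now Lemma \ref{lma-limit}, applied to the metrics $g_{ij}(r_jx)$ on $\R^n\setminus\{0\}$ with $r_j\to\infty$, gives $r^2|\Rm|\to0$. In particular $R=0$.

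{\it Step 2: each limit $\ell$ of multiples of $f(r_jx)$ given by Lemma \ref{lma-limit} is constant or vanishes at the origin.} Let $\mu(r)\in[0,\infty]$ be the oscillation of $f$ on $\{|x|=r\}$ divided by the absolute value of its mean there. For an affine function this ratio is proportional to $r$. By Lemma \ref{lma-limit}, $\mu$ is defined for large $r$, and
\begin{equation}\label{mu}
r_j\to\infty,\quad \mu(r_j)\to\mu_0,\quad c_j\to c\in(0,\infty)\quad\Longrightarrow\quad\mu(c_jr_j)\to c\mu_0 .
\end{equation}
Suppose $\limsup\mu>\eta>0$, and fix $L>\eta$. By \eqref{mu}, for all large $r$ the inequality $\mu(r)\ge\eta$ implies $\mu(2r)\ge\min\{\frac32\mu(r),L\}$. Thus for some $r_0$ we have $\mu(2^jr_0)\ge L$ for all large $j$. Then $\liminf\mu\ge L$ by \eqref{mu}. So $\mu\to0$ or $\mu\to\infty$, which proves the claim.

{\it Step 3: curvature decay.} Let $p=1-2/n$ and $u=|\Rm_G|^p$. By \eqref{G}, $u$ is a continuous function on $E$. A Ricci flat metric of dimension $N$ satisfies the refined Kato inequality $|\nabla\Rm|^2\ge\frac{N+1}{N-1}\big|\nabla|\Rm|\big|^2$ \cite{BKN,CGH}. Together with the Bochner formula, it gives
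\begin{equation}\label{kato}
\Delta_Gu\ge-C|\Rm_G|\,u\qquad\text{where }u>0 .
\end{equation}
Put $m(r)=\sup_{|x|\ge r}|x|^{2p}u$, which is finite by Step 1. Since $2p<n-2$, we can fix $a\in(2p,n-2)$, $\vartheta\in(0,1)$ and $L>2$ with
$$2^{-a}+L^{-2p}<\vartheta\,2^{-2p}.$$
We claim that $m(4r)\le\vartheta m(r)$ for large $r$. Otherwise, as $m$ is nonincreasing, there are points $x_j\to\infty$ with $|x_j|^{2p}u(x_j)>\vartheta m(|x_j|/4)$. Set $r_j=|x_j|/2$ and
$$u_j(x)=r_j^{2p}u(r_jx)/m(r_j/2).$$
Then $u_j\le|x|^{-2p}$ for $|x|\ge\frac12$, while $u_j>\vartheta2^{-2p}$ at the point $x_j/r_j$ of norm $2$.

Choose the sign of the rescaled potential $f_j$ so that it is nonnegative at this point, and let $G_j$ be the corresponding Ricci flat metric. By Step 2, \eqref{ident} and (C), a subsequence of $G_j$ converges smoothly to $(\R^n\setminus\{0\})\times S^1$ or to $\R^{n+1}\setminus\{0\}$. In both cases $|x|$ converges to the radial function of the limit. In both limits, $\varphi=|x|^{-a}+L^{-2p}$ is strictly superharmonic on the compact region $1\le|x|\le L$. For large $j$, the function $u_j-\varphi$ is negative on the boundary of this region and positive at an interior point. At a positive maximum, \eqref{kato} and Step 1 give $\Delta_{G_j}(u_j-\varphi)>0$, a contradiction.

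The claim shows that $m$ decays like a power of $r$. So $|\Rm|=O(r^{-2-\tau})$ for some $\tau>0$. Extend $g$ to a complete metric on $\R^n$. By \cite[Theorem 1.1]{BKN}, a complete one-ended manifold of dimension $n\ge3$ with this curvature decay and Euclidean volume growth has coordinates at infinity, modelled on $\R^n/\Gamma$, in which $g=\delta+O_1(r^{-\tau})$ for a possibly smaller $\tau>0$. Here $\Gamma$ is trivial, since $\R^n$ is simply connected at infinity.
\end{proof}

We now use these coordinates, and we take $\tau$ irrational. The next lemma is essentially in \cite{BC96} and \cite[Proposition 3.1]{MT}. We include the proof because \eqref{rate} controls only one derivative of $g$.

\begin{lma}\label{lma-asymp}
There is $a\in\R^n$ with $\p f=a+O_1(r^{-\tau})$. If $a=0$, then $f=c+O_1(r^{-\tau})$ for a constant $c\ne0$.
\end{lma}

\begin{proof}
By \eqref{hess} and \eqref{rate}, $|\p^2f|\le Cr^{-1-\tau}(|\p f|+|f|/r)$. Gronwall's inequality along rays shows that $|\p f|+|f|/r$ is bounded, and the first assertion follows.

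Let $a=0$. A bound $\p f=O(r^{-\sigma})$ with $0<\sigma<1$ then improves to $\p f=O(r^{-\sigma-\tau})$. After finitely many steps the exponent exceeds $1$, so $f$ has a limit $c$. Let $S(s)=\sup_{r\ge s}|f|$. Integrating $|\nabla^2f|\le C|f|r^{-2-\tau}$ twice from infinity gives $r|\nabla f|+|f-c|\le CS(s)r^{-\tau}$ for $r\ge s$. If $c=0$, this forces $S(s)=0$ for large $s$, which is impossible.
\end{proof}

\begin{lma}\label{lma-reflect}
Suppose $|a|=1$. Then there are coordinates near infinity in which \eqref{rate} holds, $f=x_1$, and $x_1\mapsto-x_1$ is an isometry.
\end{lma}

\begin{proof}
After a rotation, Lemma \ref{lma-asymp} allows us to take $f$ as the first coordinate without losing \eqref{rate}. Write $x=(x_1,x')$. Choose $\rho$ so large that $Y=\nabla f/|\nabla f|^2$ differs from $\p_1$ by less than $\frac1{10}$ on $\{r\ge\rho\}$. The integral curves of $Y$ starting on $\Sigma'=\{x_1=0,\ |x'|>2\rho\}$ remain in $\{r>\rho\}$ for all time. They identify $\R\times\Sigma'$ analytically with an open set $U$, and $f$ is the first coordinate. By Lemma \ref{lma-lift}, the map $\sigma(s,y)=(-s,y)$ is an isometry near $s=0$. By analyticity it is an isometry of $U$.

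Consider the half spaces $P_\pm=\{\pm f>2\rho\}$. We continue $\sigma$ analytically from $U\cap P_+$ along paths in $P_+$. The identity $f\circ\sigma=-f$ persists and lengths are preserved. So the image of a path stays in a compact subset of $P_-$, and the continuation never stops. Since $P_+$ is simply connected and $U\cap P_+$ is connected, $\sigma$ extends to $P_+$, and likewise to $P_-$. We obtain an isometric involution of $U\cup P_+\cup P_-$, which is a neighborhood of infinity.

This involution fixes $\Sigma'$ and preserves $|f|$. It moves points of $U\cap\{|f|\le2\rho\}$ a bounded distance. Thus $\sigma(x)\to\infty$ as $x\to\infty$. Joining $x$ to $\Sigma'$ within a coordinate sphere gives $|\sigma(x)|\le C|x|$, and so $|\sigma(x)|$ and $|x|$ are comparable. For $i\ge2$ it follows that $x_i\circ\sigma$ has bounded gradient and Hessian $O(r^{-1-\tau})$. Its gradient therefore has a limit at infinity. Evaluating along $\Sigma'$, where $d\sigma$ is the orthogonal reflection, we see that the limit is $\p_i$. Now replace $x_i$ by $\frac12(x_i+x_i\circ\sigma)$ for $i\ge2$.
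\end{proof}

We need two standard facts about an exterior domain in $\R^d$, $d\ge3$.

\smallskip
\noindent{\bf (H)} \cite[Theorem 3.1]{Bartnik} {\em A metric $\delta+O_1(r^{-\tau})$ has harmonic coordinates $y$ near infinity such that $y-x$ lies in the weighted space $W^{2,q}_{1-\tau'}$. Here $q>d$ and $0<\tau'<\tau<1$ can be prescribed.}

\smallskip
\noindent{\bf (L)} \cite{Meyers,Bartnik} {\em Suppose $h=O_\infty(r^{-\sigma})$ and $\Delta_0h=O_\infty(r^{-2-\nu})$, with $\sigma,\nu>0$ and $\nu\notin\mathbb Z$. Then $h$ is a finite sum of homogeneous harmonic functions of degrees $2-d,\,1-d,\dots$, plus $O_\infty(r^{-\nu})$.}

\begin{proof}[Proof of the alternative in Theorem \ref{thm-decay}]
{\it Case 1: $a=0$.} Normalize $c=1$, and put $V=\log f$ and $\tilde g=f^{2/(n-2)}g$. The static equations become
$$\Ric_{\tilde g}=\tfrac{n-1}{n-2}\,dV\otimes dV,\qquad \Delta_{\tilde g}V=0 .$$
In the harmonic coordinates of $\tilde g$ given by (H), with $q>2n$, this is an elliptic system for $h=(\tilde g-\delta,V)$. Interior estimates give $h=O_\infty(r^{-\sigma})$ for some $\sigma>0$. Any such bound implies $\Delta_0h=O_\infty(r^{-2-2\sigma})$. Applying (L) finitely many times, we get $h=O_\infty(r^{2-n})$. This is (i).

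{\it Case 2: $a\ne0$.} Normalize $|a|=1$ and use the coordinates of Lemma \ref{lma-reflect}. Since $|\nabla f|$ is constant on $\Sigma$ near infinity, it equals $1$ there. Let $(X,G)$ be as in Lemma \ref{lma-lift}. The functions $\xi=f(\cos\theta,\sin\theta)$ and $x'$ are smooth coordinates on $X$, because $x'$ is even across $\Sigma$. With $i,l\ge2$,
$$G=|d\xi|^2+(g_{11}-1)(d|\xi|)^2+2g_{1i}\,d|\xi|\,dx_i+g_{il}\,dx_i\,dx_l .$$
The functions $g_{11}-1$ and $g_{1i}$ vanish on $\Sigma$, so they are $O(|\xi|r^{-1-\tau})$. Hence $G=\delta+O_1(r^{-\tau})$ on an exterior domain of $\R^N$.

Take harmonic coordinates as in (H), and average them over $O(2)$ to make them equivariant. As in Case 1, $h=G-\delta$ is $O_\infty(r^{2-N})$. Since $2N-4>N-1$, (L) gives
$$h=h^{(0)}+h^{(1)}+O_\infty(r^{-\nu}),\qquad \nu>N-1,$$
where $h^{(0)},h^{(1)}$ are harmonic and homogeneous of degrees $2-N$ and $1-N$. Write $\bar h=h-\frac12(\tr h)\delta$. The harmonic gauge condition gives $\p_i\bar h_{ij}=O(r^{3-2N})$. So $\bar h^{(0)}$ and $\bar h^{(1)}$ are divergence free. A constant matrix times $r^{2-N}$ is divergence free only if it vanishes, so $h^{(0)}=0$. A further application of (L) gives $h=h^{(1)}+O_\infty(r^{-N})$.

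Write $\bar h^{(1)}_{ij}=A_{ijl}\p_lr^{2-N}$, with $A$ symmetric in $i,j$. The divergence condition says that $A_{ijl}+A_{lji}=2\delta_{il}b_j$ for a vector $b$. These two symmetry conditions determine $A$:
$$A_{ijl}=\delta_{il}b_j+\delta_{jl}b_i-\delta_{ij}b_l .$$
Thus $h^{(1)}_{ij}=\p_iZ_j+\p_jZ_i$ with $Z=b\,r^{2-N}$, and $b$ is fixed by $O(2)$. Adding $Z$ to the coordinates, we obtain equivariant coordinates in which
\begin{equation}\label{Gdecay}
G=\delta+O_\infty(r^{-N}).
\end{equation}
By Lemma \ref{lma-reflect}, $E$ is identified near infinity with the fixed set $\{\xi_2=0\}$ of $\theta\mapsto-\theta$. Now (ii) follows from \eqref{slice}.
\end{proof}

We next show that \eqref{Gdecay} is optimal for $n\ge4$. The case $n=3$ is treated in Section 4.

\begin{prop}\label{prop-example}
For each $n\ge4$ there is a $C^0$-asymptotically flat end with $\limsup r^{n+3}|\Rm|>0$ and with $n-2$ linearly independent unbounded static potentials.
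\end{prop}

\begin{proof}
On $\R^N\setminus\{0\}$, $N\ge5$, let $\Hh(a,d)$ be the space of functions $r^{-a}Y(x/r)$, where $Y$ is a sum of spherical harmonics of degree at most $d$. Give it the norm of $Y$ in $H^s(S^{N-1})$ for a fixed $s>N/2$. Multiplication adds the indices $(a,d)$ and is uniformly bounded. The derivative $\p_i$ maps $\Hh(a,d)$ to $\Hh(a+1,d+1)$ with norm at most $C(a+d)$. For a spherical harmonic $Y_l$ of degree $l$,
$$\Delta_0(r^{-a}Y_l)=(a+l)(a-l-N+2)\,r^{-a-2}Y_l .$$
If $j\ge2$, $a\ge jN$ and $a-l\ge jN-4j+2$, the factor is at least $jN(j-1)(N-4)\ge j^2$. Consequently:
\begin{equation}\label{gap}
\begin{gathered}
\Delta_0:\Hh(jN,4j-2)\to\Hh(jN+2,4j-2)\ \text{ has an inverse of norm}\le j^{-2},\\
\Delta_0\ \text{ is injective on }\Hh(jN+1,4j-1).
\end{gathered}
\end{equation}

Let $W\ne0$ be a small multiple of the Weyl tensor of $\R^{n-1}\times S^2$ at a point. It is invariant under $O(n-1)\times O(2)$. The tensor
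$$(h_1)_{ij}=W_{ikjl}\,x_kx_l\,r^{-N-2}$$
is harmonic, trace free and divergence free, and its entries lie in $\Hh(N,2)$. We look for $G=\delta+h$, $h=\sum_{j\ge1}h_j$, where $h_j$ has entries in $\Hh(jN,4j-2)$ and $\|h\|=\sum j^2\|h_j\|<\infty$.

Let $Z^l=G^{ij}\Gamma^l_{ij}$. The reduced equation $\Ric_G=\frac12\mathcal L_ZG$ has the form $\Delta_0h=\mathcal N(h)$. Here $\mathcal N$ is a sum of terms $h\,\p^2h$ and $\p h\,\p h$, multiplied by convergent power series in $h$. Each monomial has at least two factors and exactly two derivatives. So $\mathcal N(h)=\sum_{j\ge2}\mathcal N_j$, with entries of $\mathcal N_j$ in $\Hh(jN+2,4j-2)$, and for small $h,\tilde h$,
$$\sum_j\|\mathcal N_j(h)-\mathcal N_j(\tilde h)\|\le C(\|h\|+\|\tilde h\|)\|h-\tilde h\| .$$
By \eqref{gap}, the map $h\mapsto h_1+\Delta_0^{-1}\mathcal N(h)$ is a contraction of a small ball. Its fixed point converges with all derivatives for $r\ge2$. It has the symmetries of $W$, since $h_1$ determines each $h_j$.

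The Bianchi identity gives $\Delta_GZ+\Ric_G(Z)=0$. We have $Z=\sum Z_j$, with entries of $Z_j$ in $\Hh(jN+1,4j-1)$, and $Z_1=0$. The first nonzero $Z_j$ would be harmonic, contrary to \eqref{gap}. So $Z=0$ and $G$ is Ricci flat.

Since $h_1(\p_r,\cdot)=0$, the radial curvature operator of $G$ is
$$-\tfrac12N(N-1)r^{-2}h_1+O(r^{-2N-2}).$$
Thus $\limsup r^{N+2}|\Rm_G|>0$. Apply \eqref{slice} with $\xi$ the first two coordinates of the factor $\R^{n-1}$. By \eqref{G}, the resulting end has the required curvature. It has a potential asymptotic to $\xi_1$ and an isometric action of $O(n-2)$ on the remaining coordinates of that factor. This action produces $n-2$ independent unbounded potentials.
\end{proof}

\section{Classification of three dimensional ends}

Let $n=3$. We first show that the normal form \eqref{ansatz} holds at the point at infinity. For bounded potentials, an analytic compactification was found by Beig and Simon \cite{BeSi}. Our regularity argument is the standard one for Bach flat metrics (compare \cite{TV}).

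\begin{prop}\label{prop-compact}
Let $(E,g,f)$ be exceptional. The conformal structure of its zero set extends analytically across a point at infinity. Let $z$ be any isothermal coordinate centered at that point. Then $(g,f)$ has the form \eqref{ansatz} near infinity, with $k,\Omega$ analytic near $(t,z)=(0,0)$ and $\omega=c|z|^2+O(|z|^3)$, $c>0$.
\end{prop}

\begin{proof}
Invert the coordinates in \eqref{Gdecay}, setting $\hat x=x/|x|^2\in\R^4$. Then $G_0=|\hat x|^4G$ equals $\delta+O_\infty(|\hat x|^4)$, so it extends to the origin in $C^{3,\alpha}$. On a small ball, solve $6\Delta_{G_0}\psi=R_{G_0}\psi$ with boundary value $1$. The solution is unique, positive, $O(2)$-invariant and of class $C^{3,\alpha}$. The metric $\hat G=\psi^2G_0$ is scalar flat, and $G=\hat\Omega^{-2}\hat G$ with $\hat\Omega=\psi|\hat x|^2$.

In harmonic coordinates, $\hat G$ is still $C^{3,\alpha}$, and it is smooth away from the origin. It is Bach flat there, so \eqref{bach} gives
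$$\hat G^{lm}\p_l\p_m\widehat\Ric_{ij}=\Phi_{ij}(\hat G,\p\hat G,\p^2\hat G,\p^3\hat G),$$
with $\Phi$ analytic in its arguments. The right side is $C^\alpha$ and $\widehat\Ric$ is $C^{1,\alpha}$. Hence the equation holds weakly across the origin, and $\widehat\Ric\in C^{2,\alpha}$. Since
$$\widehat\Ric_{ij}=-\tfrac12\hat G^{lm}\p_l\p_m\hat G_{ij}+Q_{ij}(\hat G,\p\hat G),$$
we get $\hat G\in C^{4,\alpha}$, and by iteration $\hat G$ is smooth. The two displayed equations form an analytic elliptic system of fourth order for $\hat G$. So $\hat G$ is analytic \cite{Morrey}.

Let $\hat P$ be the Schouten tensor of $\hat G$, and let $s=\frac14\hat\Delta\hat\Omega$. The trace free part of $\Ric_G=0$ and its divergence give
$$\hat\nabla^2\hat\Omega=s\hat G-\hat\Omega\hat P,\qquad ds=-\hat P(\hat\nabla\hat\Omega,\cdot).$$
Along rays from the origin this is a linear system of ordinary differential equations for $(\hat\Omega,d\hat\Omega,s)$. Its coefficients depend analytically on the ray, and these quantities are continuous at the origin. Hence $\hat\Omega$ is analytic.

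In normal coordinates at the origin, $O(2)$ acts linearly. By \eqref{slice}, $\hat g=\hat\Omega^2g$ and $\hat f=\hat\Omega f$ extend analytically to the origin. So does the zero set $\hat\Sigma$, on which $|d\hat f|_{\hat g}=1$. Write $\hat g|_{\hat\Sigma}=e^{-2\chi_0}|dz|^2$. Following \cite{GL}, solve
$$2\langle d\hat f,d\chi\rangle_{\hat g}+\hat f|d\chi|_{\hat g}^2=(1-|d\hat f|_{\hat g}^2)/\hat f,\qquad \chi|_{\hat\Sigma}=\chi_0 .$$
This is an analytic noncharacteristic Cauchy problem, so it has an analytic solution. The function $t=e^\chi\hat f$ has unit gradient for $e^{2\chi}\hat g$. Extend $z$ to be constant along its gradient lines. Then $e^{2\chi}\hat g=dt^2+k$, and \eqref{ansatz} holds with $\Omega=e^\chi\hat\Omega$. The expansion of $\omega$ follows from $\hat\Omega=\psi|\hat x|^2$.
\end{proof}

Two properties of $\W$ will be used. First, $\W$ is preserved by composition with a holomorphic or antiholomorphic map which is injective near $\infty$ and fixes $\infty$. Second, $\W$ contains no nonzero harmonic function. Indeed, the Taylor series of a harmonic function of $z=1/y$ has no monomial divisible by $z\bar z$.

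\begin{proof}[Proof of Theorem \ref{thm-class}]
(i) Apply Proposition \ref{prop-compact}. By \eqref{k2}, $\omega_{zz}=Q\omega$, where $Q=k_2(\p_z,\p_z)$ is analytic at $0$. Complexify as in Proposition \ref{prop-extend}. The function $\omega(z,0)$ solves a linear second order equation with zero initial data, so it vanishes. As $\omega$ is real, also $\omega(0,\zeta)=0$. Hence $\omega=z\zeta e^\phi$ with $\phi$ real analytic.

By \eqref{wzz}, $\phi_z(0,\zeta)=0$, and by reality $\phi_\zeta(z,0)=0$. So the Taylor series of $\phi$ contains no monomial $z\zeta^j$ or $z^j\zeta$ with $j\ge0$. Therefore
$$\phi=a(z)+\overline{a(z)}-|z|^4\tilde v(z),$$
with $a$ holomorphic, $a'(0)=0$, and $\tilde v$ real analytic. The form $-z^{-2}e^{-2a}dz$ has no residue, so it equals $dy$ for a function $y$ with a simple pole. The metric of the zero set is
$$\omega^{-2}|dz|^2=e^{2|z|^4\tilde v}|dy|^2 .$$
As a function of $y$, the expression $|z|^4\tilde v$ belongs to $\W$.

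(ii) Given $w=|y|^{-4}v(1/y)$, put $z=1/y$ and $\omega=|z|^2e^{-|z|^4v}$. Then $\omega^{-2}|dz|^2=e^{2w}|dy|^2$. Let $k,\Omega$ be given by Proposition \ref{prop-extend}, and put $\varrho^2=t^2+|z|^2$. By \eqref{k2},
$$k=\delta+O(\varrho^2),\qquad \Omega=\varrho^2+O(\varrho^3).$$
So \eqref{ansatz} defines a metric $g_w$ and a function $f_w$ on a small punctured ball. They satisfy the static equations on an open subset, hence everywhere by analyticity. In the coordinates $x=(t,z)/\varrho^2$, the metric $g_w$ tends to $\delta$ and $f_w$ is unbounded. On its zero set, $|\nabla f_w|=1$ and the induced metric is $e^{2w}|dy|^2$.

(iii) Suppose the zero set of an exceptional triple is written as $e^{2w}|dy|^2$ with $w\in\W$. By removal of singularities, $z=1/y$ is an isothermal coordinate at its point at infinity. Apply Proposition \ref{prop-compact} with this coordinate. The uniqueness in Proposition \ref{prop-local} shows that the triple is equivalent to $(g_w,f_w)$. Changing $y$ by a rigid motion changes $w$ by composition with that motion. This proves the ``if'' part.

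Conversely, an equivalence induces an isometry $F$ from $e^{2w}|dy|^2$ to $e^{2\tilde w}|dy|^2$ near infinity. After a conjugation, $F$ is holomorphic and injective, with $F(\infty)=\infty$. Then $\log|F'|=w-\tilde w\circ F$ is a harmonic element of $\W$, so it is zero. Thus $F$ is a rigid motion and $w=\tilde w\circ F$.

Finally, Euclidean space with $f=x_1$ has $w=0$. If the end is flat, then so is the totally geodesic zero set. In that case $w$ is harmonic, and hence zero.
\end{proof}

The Gauss curvature of the zero set is a sectional curvature of $g_w$, and it equals
$$-e^{-2w}\Delta_0w=-16\,v(0)|y|^{-6}+O(|y|^{-7}).$$
Any $v$ with $v(0)\ne0$ therefore gives $\limsup r^6|\Rm|>0$. This completes the proof of Theorem \ref{thm-decay}.

\section{Rigidity of static asymptotically flat manifolds}

The warped product structure in the next proof is a special case of a phenomenon studied by He, Petersen and Wylie \cite{HPW}.

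\begin{proof}[Proof of Theorem \ref{thm-dim}]
The cases of equality are given by Proposition \ref{prop-example} and Theorem \ref{thm-class}. Suppose $\dim\K\ge n-1$. Since $g$ is analytic, it suffices to show that it is flat on an open set. By \eqref{hess}, $f_1\nabla f_2-f_2\nabla f_1$ is a Killing field for any $f_1,f_2\in\K$. Consider the linear map $\K\to\R^n$, $f\mapsto a$, of Lemma \ref{lma-asymp}. That lemma shows that its kernel has dimension at most $1$.

{\it Case 1: the kernel is nontrivial.} Take $f_1\to1$ and $f_2$ with $a\ne0$. The Killing field above tends to $a$ at infinity. Its integral curves starting in a distant half space escape to infinity, and $|\Rm|$ is constant along them. So $\Rm=0$ on that half space.

{\it Case 2: the map is injective.} Choose independent $f_1,\dots,f_{n-1}\in\K$, and let $F=(f_1,\dots,f_{n-1})$. Together with a suitable linear function, they form a chart near infinity. Hence they have a common zero $q$ at which their gradients are independent. After a linear change we may assume these gradients are orthonormal at $q$.

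By Lemma \ref{lma-lift}, the reflections in the zero sets of the functions $c\cdot F$ are isometries near $q$. They generate an action of $O(n-1)$, which is linear in normal coordinates $(\eta,s)\in\R^{n-1}\times\R$. The map $F$ is equivariant, because a potential is determined by its $1$-jet at $q$. Thus, for $\eta\ne0$,
$$g=g_B+u^2g_{S^{n-2}},\qquad F=\psi\,\eta/|\eta|,$$
where $B$ is a half disc and $u,\psi$ are functions on $B$. The Killing field $f_1\nabla f_2-f_2\nabla f_1$ is $(\psi/u)^2$ times a rotational Killing field. So $\psi/u$ is constant, and it equals $1$ by the normalization at $q$. Where $f_1>0$, the Ricci flat metric $g+f_1^2d\theta^2$ is therefore $g_B+u^2g_{S^{n-1}}$. Its Einstein equations are
$$(n-1)\nabla^2u=uK_B\,g_B,\qquad u\Delta u=(n-2)(1-|\nabla u|^2),$$
where $K_B$ is the Gauss curvature of $B$. As in Birkhoff's theorem, they imply that $u^{n-2}(1-|\nabla u|^2)$ is constant. The constant is zero, since $u\to0$ and $|\nabla u|\to1$ at $q$. Hence $|\nabla u|=1$, $\nabla^2u=0$ and $K_B=0$, and $g$ is flat near $q$.
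\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rigid}]
By Theorem \ref{thm-decay}, $g$ is scalar flat and every end satisfies $g=\delta+O_\infty(r^{-1})$. If the potential is unbounded on some end, then that end has zero mass by (ii). The positive mass theorem \cite{SY,Witten} then shows that $(M,g)$ is Euclidean. Otherwise the potential is bounded. By \cite[Theorem 4.1]{MT}, a complete asymptotically flat $3$-manifold without boundary with a bounded static potential is Euclidean space or a spatial Schwarzschild manifold of positive mass.
\end{proof}

\end{document}
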